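\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\def\cW{{\check W}}
\def\cS{{\check S}}
\def\cX{{\check X}}
\def\bu{{\mathbf u}}
\def\bv{{\mathbf v}}
\def\bt{{\mathbf t}}
\def\bd{{\mathbf d}}
\def\orb{\operatorname{orb}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\la{\lambda}
\def\ka{\kappa}
\def\si{\sigma}
\def\om{\omega}
\def\Om{\Omega}

\begin{document}
\title[Contingency metamatrices in type $D$]{Contingency metamatrices in type $D$:\\ Failure of total positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By restricting orbits from the Weyl group of type $B_n$ to its subgroup of type $D_n$ and deciding which of them split, we obtain a closed formula for the contingency metamatrix $M(D_n)$, whose entries count parabolic double cosets according to the ranks of the two subgroups. Kapranov and Schechtman conjectured that the metamatrix of every finite Coxeter group is totally positive, and this is known for all irreducible types other than $D$. We use the formula to disprove the conjecture. For every sufficiently large $n$, the matrix $M(D_n)$ has a negative minor of order $(2+o(1))\log n/\log\log n$.
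\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Contingency tables label the double cosets of Young subgroups in a symmetric group. They also label the cells of a decomposition of $\operatorname{Sym}^n(\mathbb C)$, which Kapranov--Schechtman \cite{KS} introduced in order to study perverse sheaves. Counting the tables of each size produces a square matrix, called the \emph{contingency metamatrix}. For a finite Coxeter system $(G,\Sigma)$ of rank $n$, it is the matrix $M(G)=(M_{pq})_{0\le p,q\le n}$ with
\begin{equation}\label{M}
M_{pq}=\sum_{I,J\subseteq\Sigma,\ |I|=p,\ |J|=q}\big|G_I\backslash G/G_J\big|.
\end{equation}
Its entries are the face numbers of Petersen's two-sided Coxeter complex \cite{Pe}.

In an appendix to \cite{KS}, Etingof proved that the metamatrix of a symmetric group is \emph{totally positive}, that is, all its minors are positive \cite[Cor.~A.13]{KS}. Kapranov and Schechtman conjectured that this holds for every finite Coxeter group; the conjecture is recorded in \cite[\S1]{WXZ}, where a proof by Ukraintsev in rank at most $3$ is also reported. Wang--Xie--Zhang \cite{WXZ} then proved it in type $B$ and, by computation, for the exceptional groups. Among the irreducible groups, this leaves type $D$.

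The proofs in types $A$ and $B$ have the same basis. After a binomial transform, the metamatrix becomes the table of values of a polynomial, with positive coefficients, in the product $xy$ of two variables. The standard parabolic subgroups of type $D$ give no such formula.

In their work on $q$-Schur algebras, Du--Li--Zhao \cite{DLZ} approach type $D$ through type $B$. They label type $B$ orbits by centrally symmetric matrices, restrict to the subgroup of index two, and show that an orbit splits exactly when the central entry of its matrix is zero. This yields the dimension of the $q$-Schur algebra of type $D$.

The aim of this paper is to settle the conjecture by means of this splitting process. We apply it to three families of orbits and obtain a closed formula for $M(D_n)$ (Theorem \ref{formula}). The answer which comes out of the formula is negative.

\begin{thm}\label{main}
Let $\theta=1.895\ldots$ be the positive root of $\theta=2\sin\theta$, and let $r_n$ be the least integer $l\ge0$ such that $l!>n^2\theta^{2l}$. For every sufficiently large $n$, there exist $r\in\{r_n,r_n+1\}$ and $r-1\le p<p'\le n$ such that the minor of $M(D_n)$ with
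$$\text{rows }\ 0,1,\ldots,r\qquad\text{and columns }\ 0,1,\ldots,r-2,\,p,\,p'$$
is negative. In particular, the Kapranov--Schechtman conjecture fails for all but finitely many groups of type $D$, and it fails at a minor of order $(2+o(1))\log n/\log\log n$.
\end{thm}

Together with \cite{KS,WXZ}, this decides the conjecture for all but finitely many irreducible finite Coxeter groups. The proof is asymptotic, and we do not determine the smallest rank in which the conjecture fails.

We now explain where the negative minor comes from. Like Etingof, we study the triangular factors of the metamatrix. Suitably rescaled, the $l$th row of the upper factor is at first close to the function $\xi^l\Om(\xi)$, where
$$\Om(\xi)=1-\frac{\xi}{2\sinh\xi}.$$
The splitting formula also contains a correction of relative size $n^{-2}$, which comes from signed permutations with negative cycles. Since $\Om$ vanishes at $\pm\theta\sqrt{-1}$, elimination magnifies this correction in row $l$ by a factor of order $l!\,\theta^{-2l}$. Near $l=r_n$ the correction takes over, and within two steps the rows change to $\xi^l\Om(\xi)/(1+\xi^2/\theta^2)$. The ratio of two consecutive rows is then not monotone, and this is incompatible with total positivity.

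Section 2 derives the formula for $M(D_n)$. In Section 3, we write it as a sum of squares and estimate the terms. Section 4 finds the asymptotic form of the triangular factor, and Section 5 completes the proof of Theorem \ref{main}.

\smallskip\noindent
{\bf Notation.} As in \cite{DLZ}, a check marks the type $D$ version of a type $B$ object.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
Type&Weyl group&Simple reflections&Order&Permutation sets\\\hline
$B_n$&$W$&$S$&$2^nn!$&$X_i$\\\hline
$D_n$&$\cW$&$\cS$&$2^{n-1}n!$&$\cX_i$\\\hline
\end{tabular}
\end{center}
We assume $n\ge4$ and write $M=M(D_n)$. The coefficient of $\xi^k$ in $f$ is $[\xi^k]f$. For integers, $j\equiv l$ means congruence modulo $2$.

\section{The metamatrix of type $D$: a splitting formula}

We first interpret a binomial transform of $M$ as a number of $\cW$-orbits. We then express this number through sets on which the larger group $W$ acts, and count by splitting $W$-orbits.

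\subsection{The groups $W/\cW$ and the sets $X_i/\cX_i$}
Let $W$ be the group of signed permutations of the coordinates of $\mathbb Z^n$, and let $\cW$ be the subgroup of elements with an even number of sign changes. Then $\cS=\{s_1,\ldots,s_{n-1},\varsigma\}$, where $s_k$ interchanges the coordinates $v_k$ and $v_{k+1}$, and $\varsigma$ replaces $(v_{n-1},v_n)$ by $(-v_n,-v_{n-1})$.

For finite $\cW$-sets $X$ and $X'$, let $\orb(X,X')$ be the number of $\cW$-orbits in $X\times X'$. This is additive in each argument, and $\orb(\cW/\cW_I,\cW/\cW_J)=|\cW_I\backslash\cW/\cW_J|$. For $i\ge0$, let $\cX_i$ be the disjoint union, over all $I\subseteq\cS$, of $\binom{i}{n-|I|}$ copies of $\cW/\cW_I$. By \eqref{M},
\begin{equation}\label{P}
P(i,i'):=\orb(\cX_i,\cX_{i'})=\sum_{p,q=0}^nM_{pq}\binom{i}{n-p}\binom{i'}{n-q}.
\end{equation}
Thus, $P$ is a polynomial which determines $M$. We compare $\cX_i$ with the $W$-sets
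$$X_i=\{\bv\in\mathbb Z^n\mid |v_k|\le i\text{ for all }k\},\qquad
Z_i=\{\bv\in X_i\mid \text{exactly one coordinate of $\bv$ is }0\}.$$
The next lemma is an equivariant form of the known relation between the Eulerian polynomials of types $A$, $B$ and $D$; compare \cite{Br,St}.

\begin{lem}\label{sets}
There is an isomorphism of $\cW$-sets $X_i\cong\cX_i\sqcup Z_1\sqcup\cdots\sqcup Z_i$.
\end{lem}
\begin{proof}
Each $\cW$-orbit in $\mathbb Z^n$ contains a unique vector with $v_1\ge\cdots\ge v_{n-1}\ge|v_n|$. Its stabilizer is $\cW_I$, where $I$ is the set of simple reflections fixing it \cite[\S1.12]{Hu}. Fix $I$, and let $t$ be the number of $k\le n-2$ with $s_k\notin I$. We count such vectors with stabilizer $\cW_I$ by choosing the distinct nonzero values of $|v_k|$.

If $s_{n-1},\varsigma\in I$, then $v_{n-1}=v_n=0$, and $X_i$ contains $\binom it$ such vectors. If exactly one of $s_{n-1},\varsigma$ lies in $I$, then $v_n=\pm v_{n-1}\ne0$ with a prescribed sign, and $X_i$ contains $\binom i{t+1}$ of them. In both cases the number is $\binom i{n-|I|}$, and no $Z_k$ contains such a vector.

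If $s_{n-1},\varsigma\notin I$, then $n-|I|=t+2$ and $v_{n-1}>|v_n|$. Separating $v_n\ne0$ from $v_n=0$, we find
$$2\binom i{t+2}+\binom i{t+1}=\binom i{t+2}+\binom{i+1}{t+2}$$
vectors in $X_i$. The set $Z_k$ contains $\binom k{t+1}$ of them, and $\sum_{k=1}^i\binom k{t+1}=\binom{i+1}{t+2}$. The lemma follows.
\end{proof}

\subsection{Splitting $W$-orbits}
The $W$-orbit of a pair $(\bu,\bv)\in\mathbb Z^n\times\mathbb Z^n$ is determined by the multiset of the $n$ classes $\pm(u_k,v_k)\in\mathbb Z^2/\{\pm1\}$, and every multiset of size $n$ occurs. Recording the multiplicities gives a centrally symmetric matrix, whose central entry corresponds to the zero class. The following is the Weyl group counterpart of \cite[Prop.~4.5]{DLZ}.

\begin{lem}\label{split}
The $W$-orbit of $(\bu,\bv)$ splits into two $\cW$-orbits if the zero class does not occur in its multiset. Otherwise, it is a single $\cW$-orbit.
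\end{lem}
\begin{proof}
Since $\cW$ has index two, the orbit splits if and only if the stabilizer of $(\bu,\bv)$ in $W$ lies in $\cW$. If $u_k=v_k=0$, then the stabilizer contains the sign change at $k$, which is not in $\cW$. If there is no such $k$, then we may change signs so that all pairs $(u_k,v_k)$ are lexicographically positive. The stabilizer then consists of unsigned permutations.
\end{proof}

\subsection{A formula for the metamatrix}
Let $E_m(z)=z(z+2)\cdots(z+2m-2)$, and put
\begin{equation}\label{abc}
\begin{aligned}
\al(z)&=(z+1)(z+3)\cdots(z+2n-3)\cdot(z+n-1),\\
\be(z)&=nE_{n-1}(z),\\
\ga(z)&=nE_{n-1}(z)+n(n-1)zE_{n-2}(z).
\end{aligned}
\end{equation}

\begin{thm}\label{formula}
For $i,i'\ge0$, put $x=2i+1$ and $y=2i'+1$. Then
$$|\cW|\,P(i,i')=\al(xy)-x\sum_{l=1}^{i'}\be(2lx)-y\sum_{k=1}^{i}\be(2ky)+\sum_{k=1}^i\sum_{l=1}^{i'}\ga(4kl).$$
\end{thm}
\begin{proof}
We apply Lemma \ref{split} to three families of orbits.

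(1) For $X_i\times X_{i'}$, there are $N=(xy-1)/2$ nonzero classes available. We count all multisets once and count those without the zero class a second time. This gives
$$\orb(X_i,X_{i'})=\binom{N+n}{n}+\binom{N+n-1}{n}=\frac{\al(xy)}{|\cW|}.$$
(For $i=i'$, this is the dimension formula of \cite[Th.~4.15]{DLZ}.)

(2) For $X_i\times Z_l$, exactly one class has second coordinate $0$. It is either the zero class, or one of $i$ nonzero classes, in which case the orbit splits. The other $n-1$ classes are chosen from $xl$ possibilities. Hence,
$$\orb(X_i,Z_l)=(1+2i)\binom{xl+n-2}{n-1}=\frac{x\,\be(2lx)}{|\cW|}.$$

(3) For $Z_k\times Z_l$, there are $2kl$ classes with both coordinates nonzero. If the zeros of $\bu$ and $\bv$ have the same position, then the orbit does not split. If they have different positions, then there are $kl$ choices for the two classes involved, and the orbit splits. Hence,
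$$\orb(Z_k,Z_l)=\binom{2kl+n-2}{n-1}+2kl\binom{2kl+n-3}{n-2}=\frac{\ga(4kl)}{|\cW|}.$$

The theorem now follows from Lemma \ref{sets} and the additivity of $\orb$.
\end{proof}

\begin{example}
For $n=4$, we have $\al=(z+1)(z+3)^2(z+5)$, $\be=4z^3+24z^2+32z$ and $\ga=16z^3+48z^2+32z$. The theorem gives $P(1,1)=55$, $P(2,1)=237$ and $P(2,2)=1173$, in agreement with
$$M(D_4)=\begin{pmatrix}192&384&240&48&1\\384&832&576&132&4\\240&576&456&126&6\\48&132&126&46&4\\1&4&6&4&1\end{pmatrix}.$$
\end{example}

\section{The splitting formula as a sum of squares}

We identify the coefficients in \eqref{abc} with the moments of a statistic on $\cW$. Completing squares then separates the formula into a main part and a small correction, and we estimate both.

\subsection{The coefficients as moments}
Write
$$\al(z)=\sum_{j=0}^n\al_jz^{n-j},\qquad\be(z)=\sum_{j=0}^{n-2}\be_jz^{n-1-j},\qquad\ga(z)=\sum_{j=0}^{n-2}\ga_jz^{n-1-j},$$
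and set $\be_j=\ga_j=0$ for $j=n-1,n$. A cycle of a signed permutation is \emph{positive} or \emph{negative} according to the product of its signs. The elements of $\cW$ are those with an even number of negative cycles. Let $\cW^{(j)}$ be the set of $w\in\cW$ with exactly $n-j$ positive cycles. Let $\ka(w)$ be the number of $1$-cycles of $w$ if $w$ has no negative cycle, and let $\ka(w)=0$ otherwise.

\begin{lem}\label{moments}
We have $\al_j=|\cW^{(j)}|$, $\be_j=\sum_{w\in\cW^{(j)}}\ka(w)$ and $\ga_j=\sum_{w\in\cW^{(j)}}\ka(w)^2$.
\end{lem}
\begin{proof}
The number of positive cycles is the dimension of the fixed space. So the first equality is the Shephard--Todd formula \cite{ShT}, which states that $\sum_wz^{\dim\operatorname{Fix}(w)}=\prod(z+e)$, the product being over the exponents $e=1,3,\ldots,2n-3,n-1$.

A permutation of $m$ letters with $k$ cycles has $2^{m-k}$ signings in which all cycles are positive. Thus, $E_m(z)$ enumerates the signed permutations of $m$ letters without negative cycles by their number of cycles. Marking one $1$-cycle, or an ordered pair of $1$-cycles, gives
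$$\sum_j\sum_{w\in\cW^{(j)}}\ka(w)z^{n-1-j}=nE_{n-1}(z),\qquad
\sum_j\sum_{w\in\cW^{(j)}}\ka(w)(\ka(w)-1)z^{n-1-j}=n(n-1)zE_{n-2}(z).$$
Now compare with \eqref{abc}.
\end{proof}

Consequently, the mean $\ka_j=\be_j/\al_j$ satisfies $0\le\ka_j\le n-j$, and
$$V_j:=\ga_j-\be_j^2/\al_j=\sum_{w\in\cW^{(j)}}(\ka(w)-\ka_j)^2\ge0.$$

\subsection{The rescaled kernel}
For $m\ge2$, let $\si_m$ be the polynomial of degree $m$ such that $\si_m(2i+1)=\sum_{k=1}^i(2k)^{m-1}$ for all $i\ge0$. Set $\si_0=\si_1=0$. From now on, we use the variables
$$\xi=n/x,\qquad\eta=n/y,\qquad\text{where }x=2i+1,\ y=2i'+1,$$
and we define
$$K(\xi,\eta)=|\cW|(xy)^{-n}P(i,i'),\qquad
\psi_j(\xi)=n^{j+1}x^{-n}\si_{n-j}(x),\qquad
\phi_j(\xi)=\xi^j-\frac{\ka_j}{n}\psi_j(\xi).$$
These are polynomials in the new variables, and $\phi_j$ and $\psi_j$ are divisible by $\xi^j$.

\begin{prop}\label{squares}
With $a_j=\al_j/n^{2j}>0$ and $b_j=V_j/n^{2j+2}\ge0$, we have
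$$K(\xi,\eta)=\sum_{j=0}^n\big(a_j\,\phi_j(\xi)\phi_j(\eta)+b_j\,\psi_j(\xi)\psi_j(\eta)\big).$$
\end{prop}
\begin{proof}
By Theorem \ref{formula}, $|\cW|P$ is the sum over $j$, with $m=n-j$, of
\begin{multline*}
\al_jx^my^m-\be_j\big(x^m\si_m(y)+y^m\si_m(x)\big)+\ga_j\si_m(x)\si_m(y)\\
=\al_j\big(x^m-\ka_j\si_m(x)\big)\big(y^m-\ka_j\si_m(y)\big)+V_j\,\si_m(x)\si_m(y).
\end{multline*}
It remains to divide by $(xy)^n$.
\end{proof}

\subsection{Estimates}
Let
$$L=\lfloor3\log n/\log\log n\rfloor.$$
Then $C^L=n^{o(1)}$ for every constant $C>0$. By Stirling's formula, $r_n\sim2\log n/\log\log n$, so that $r_n+1\le L$ for large $n$.

All estimates below are for $n\to\infty$, and they are uniform in indices between $0$ and $L$. We call a quantity \emph{negligible} if it is $O(n^{-1+\epsilon})$ for every $\epsilon>0$. A negligible quantity remains negligible after multiplication by $C^L$. In particular, it is $O(C^{-L})$ for every constant $C>0$.

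\begin{lem}\label{weights}
We have $b_0=b_1=0$, and
$$a_j=\frac{1+o(1)}{j!},\quad \frac{\ka_j}{n}=1+O(L/n)\quad(0\le j\le L),\qquad b_j=\frac{1+o(1)}{2n^2(j-2)!}\quad(2\le j\le L).$$
\end{lem}
\begin{proof}
Partition $\cW^{(j)}$ into three sets. The set $\mathcal A_j$ consists of the products of $j$ disjoint positive $2$-cycles, the set $\mathcal B_j$ of the other elements without negative cycles, and the set $\mathcal C_j$ of the elements with a negative cycle. Then $\ka=n-2j$ on $\mathcal A_j$, $n-2j\le\ka\le n-j$ on $\mathcal B_j$, and $\ka=0$ on $\mathcal C_j$. For $j\le1$, both $\mathcal B_j$ and $\mathcal C_j$ are empty, whence $b_0=b_1=0$.

The number $e_j(n)=|\mathcal A_j|+|\mathcal B_j|$ is the $j$th elementary symmetric function of $2,4,\ldots,2n-2$. Therefore,
$$\frac{n^{2j}}{j!}\big(1-O(L^2/n)\big)=\frac{n!}{(n-2j)!\,j!}=|\mathcal A_j|\le e_j(n)\le\frac{n^{2j}}{j!}.$$
In particular, $|\mathcal B_j|=O(L^2/n)\,n^{2j}/j!$.

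Let $j\ge2$. The negative cycles of an element of $\mathcal C_j$ occupy $s$ letters, where $2\le s\le j$. If $s=2$, they are two negative $1$-cycles, and the number of such elements is
$$\binom n2e_{j-2}(n-2)=(1+o(1))\frac{n^{2j-2}}{2(j-2)!}.$$
For a given $s\ge3$, the number of elements is at most
$$\binom ns2^ss!\;e_{j-s}(n-s)\le\frac{(2n)^sn^{2j-2s}}{(j-s)!}\le4\Big(\frac{2L}{n}\Big)^{s-2}\frac{n^{2j-2}}{(j-2)!}.$$
Hence, $|\mathcal C_j|=(1+o(1))n^{2j-2}/(2(j-2)!)$. It follows that $\al_j=(1+o(1))n^{2j}/j!$ and $\ka_j=n-2j+O(L^3/n)$. Finally,
$$V_j=\sum_{w\in\cW^{(j)}}\big(\ka(w)-(n-2j)\big)^2-\al_j\big(\ka_j-(n-2j)\big)^2
=(n-2j)^2|\mathcal C_j|+O\Big(\frac{L^4}{n}\Big)\frac{n^{2j}}{j!}.$$
So $V_j=(1+o(1))n^{2j}/(2(j-2)!)$, as required.
\end{proof}

Put
$$\tau(\xi)=\frac{\xi}{2\sinh\xi}=\sum_{s\ge0}\tau_s\xi^s,\qquad\Om(\xi)=1-\tau(\xi).$$
Both functions are even, and $\frac12\le\Om<1$ on the real line. Fix a compact interval $\mathcal J\subset(\pi,\infty)$. We call $\xi\in\mathcal J$ \emph{admissible} if $n/\xi$ is an odd integer. Estimates at admissible points are uniform on $\mathcal J$, with constants that may depend on $\mathcal J$.

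\begin{lem}\label{functions}
Let $0\le j\le l\le L$.
\begin{itemize}
\item[(1)] The coefficients $[\xi^l]\psi_j$ and $[\xi^l]\phi_j$ differ negligibly from those of $\xi^j\tau$ and $\xi^j\Om$, respectively. They vanish unless $l\equiv j$. Moreover, $[\xi^j]\phi_j\ge\frac12$.
\item[(2)] At admissible points, $\psi_j(\xi)/\xi^j-\tau(\xi)$ and $\phi_j(\xi)/\xi^j-\Om(\xi)$ are negligible.
\end{itemize}
\end{lem}
\begin{proof}
Let $m=n-j$.

(1) We have $\si_m(x+1)-\si_m(x-1)=x^{m-1}$, and the operator on the left is $2\sinh\partial$, where $\partial=d/dx$. Hence, $m\si_m-\tau(\partial)x^m$ is a constant. For $s<m$, this gives
$$[\xi^{j+s}]\psi_j=\frac nm\cdot\frac{m(m-1)\cdots(m-s+1)}{n^s}\,\tau_s,$$
which is $\tau_s(1+O(L^2/n))$ when $j+s\le L$. The $\tau_s$ are bounded and vanish for odd $s$. The assertions on $\phi_j$ follow from Lemma \ref{weights} and from $[\xi^j]\phi_j=1-\ka_j/(2m)$.

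(2) Since $x=n/\xi$ is an odd integer, the definition of $\si_m$ gives
$$\frac{\psi_j(\xi)}{\xi^j}=\xi\sum_{k\text{ odd},\ 1\le k<x}\Big(1-\frac kx\Big)^{m-1}.$$
For large $n$, the $k$th term is at most $e^{-k\xi/2}$. For $k\le\log^2n$, it equals $e^{-k\xi}(1+O(n^{-1}\log^4n))$. Thus, the sum differs negligibly from $\sum_{k\text{ odd}}e^{-k\xi}=1/(2\sinh\xi)$. The assertion on $\phi_j$ again follows from Lemma \ref{weights}.
\end{proof}

\section{The triangular factor of the metamatrix}

We now perform Gaussian elimination on $K$, using the $\phi_l$ as a basis. In this basis, the main part of Proposition \ref{squares} is diagonal. The correction is governed by the poles of $\tau/\Om$.

\subsection{The function $\tau/\Om$}
Let $h=\tau/\Om=\sum_{s\ge0}h_s\xi^s$, so that $h_s=0$ for odd $s$. Throughout, we write
$$u=\xi^2/\theta^2.$$
The poles nearest to the origin are located by the usual argument for supercritical sequences; see \cite[\S V.2]{FS}.

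\begin{lem}\label{poles}
There are constants $c>0$ and $\rho\in(\theta,\pi)$ such that, for even $s\ge0$ and $\xi\in\mathcal J$,
\begin{align}
h_s&=c(-1)^{s/2}\theta^{-s}+O(\rho^{-s}),\label{hs}\\
h(\xi)-\sum_{k=0}^sh_k\xi^k&=\xi^s\Big(-\frac{u}{1+u}\,h_s+O(\rho^{-s})\Big).\label{tail}
\end{align}
\end{lem}
\begin{proof}
The even Taylor coefficients of $g(t)=t/(2\sin t)$ are positive, its radius of convergence is $\pi$, and $g(\theta)=1$. Now $\tau(\xi)=\sum_s|\tau_{2s}|(-\xi^2)^s$. So for $|\xi|\le\theta$, the equality $\tau(\xi)=1$ forces $-\xi^2=\theta^2$. The two zeros $\pm\theta\sqrt{-1}$ of $\Om$ are simple, because $g'(\theta)>0$. Hence,
$$h(\xi)=\frac{c}{1+u}+h^*(\xi),\qquad c=\frac{2}{\theta g'(\theta)},$$
where $h^*$ is holomorphic near the disc $|\xi|\le\rho$ for some $\rho\in(\theta,\pi)$. Its Taylor coefficients $h_k^*$ are $O(\rho^{-k})$, which proves \eqref{hs}.

The function $h^*$ is bounded on $\mathcal J$, and $\xi/\rho>\pi/\rho>1$ there. So $h^*(\xi)-\sum_{k\le s}h_k^*\xi^k=O((\xi/\rho)^s)$. On the other hand,
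$$\frac c{1+u}-c\sum_{k=0}^{s/2}(-u)^k=-\frac{u}{1+u}\,c(-u)^{s/2}.$$
Adding the two and using \eqref{hs} gives \eqref{tail}.
\end{proof}

\subsection{The size of the correction}
By Lemma \ref{functions}(1), there is a unique upper triangular matrix $T=(T_{jl})_{0\le j,l\le L}$ such that $\psi_j-\sum_{l=j}^LT_{jl}\phi_l$ is divisible by $\xi^{L+1}$ for every $j\le L$. For $l\le L$, put
$$\bt_l=\big(b_j^{1/2}T_{jl}\big)_{0\le j\le L}\in\mathbb R^{L+1},\qquad
\la_l=\frac{\|\bt_l\|^2}{a_l},\qquad
\om_l=\frac{l!}{n^2\theta^{2l}},$$
where the norm is the Euclidean one.

\begin{lem}\label{T}
\begin{itemize}
\item[(1)] We have $T_{jl}=0$ unless $j\le l$ and $j\equiv l$. For $j\le l$, the difference $T_{jl}-h_{l-j}$ is negligible, and hence is $O(\rho^{j-l})$.
\item[(2)] There are constants $C$ and $l_0$ such that, for large $n$, we have $\la_l\le C\om_l$ for $0\le l\le L$, and $\la_l\ge\om_l/C$ for $l_0\le l\le L$.
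\end{itemize}
\end{lem}
\begin{proof}
(1) Let $\Phi,\Psi,\Phi_0,\Psi_0$ be the square matrices whose $(j,l)$-entries, for $j,l\le L$, are the coefficients of $\xi^l$ in $\phi_j,\psi_j,\xi^j\Om,\xi^j\tau$, respectively. Then $T=\Psi\Phi^{-1}$, while the $(j,l)$-entry of $\Psi_0\Phi_0^{-1}$ is $h_{l-j}$ for $j\le l$. All four matrices are upper triangular, have bounded entries, and vanish at $(j,l)$ unless $j\equiv l$. This gives the first assertion. The diagonal entries of $\Phi$ and $\Phi_0$ are at least $\frac12$, so the entries of their inverses are at most $C_1^L$ in absolute value, for some constant $C_1$. By Lemma \ref{functions}(1), the entries of
$$T-\Psi_0\Phi_0^{-1}=(\Psi-\Psi_0)\Phi^{-1}+\Psi_0\Phi^{-1}(\Phi_0-\Phi)\Phi_0^{-1}$$
are therefore negligible.

(2) By (1) and \eqref{hs}, we have $T_{jl}=O(\theta^{j-l})$. Lemma \ref{weights} gives $\sum_{j\le L}b_j\theta^{2j}=O(n^{-2})$, and so $\|\bt_l\|^2=O(n^{-2}\theta^{-2l})$. For the lower bound, keep only the term $j\in\{2,3\}$ with $j\equiv l$. For this $j$, we have $b_j\ge1/(3n^2)$ for large $n$, and $|T_{jl}|\ge\frac c2\theta^{j-l}$ once $l$ exceeds a constant. Finally, $a_l=(1+o(1))/l!$.
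\end{proof}

\subsection{The rows of the triangular factor}
For $l\le L$, define
$$Q_l=\sum_{k<l,\ k\equiv l}a_k^{-1}\,\bt_k\bt_k^{\mathsf T},\qquad
\bd=(d_j)_j=(1+Q_l)^{-1}\bt_l,\qquad
\delta_l=a_l+\langle\bt_l,\bd\rangle.$$
The matrix $Q_l$ is positive semidefinite, so $\bd$ is well defined and $\delta_l>0$. The vector $\bd$ is a linear combination of the $\bt_k$ with $k\le l$ and $k\equiv l$. Hence, $d_j=0$ unless $j\le l$ and $j\equiv l$. Put
\begin{equation}\label{Pi}
R_{j,l}=\psi_j-\sum_{k=j}^lT_{jk}\phi_k,\qquad
\Pi_l=\phi_l+\frac1{\delta_l}\sum_{j\le l,\ j\equiv l}b_j^{1/2}d_j\,R_{j,l}.
\end{equation}

\begin{prop}\label{elim}
The polynomial $\Pi_l(\xi)$ is a linear combination of $[\eta^0]K,\ldots,[\eta^l]K$, in which $[\eta^l]K$ has a positive coefficient. Moreover, $\Pi_l$ is divisible by $\xi^l$, and $[\xi^l]\Pi_l>0$.
\end{prop}
\begin{proof}
Each $R_{j,l}$ is divisible by $\xi^{l+1}$, which proves the second assertion. For the first, set
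$$\mu_l=1,\qquad\mu_k=-\langle\bt_k,\bd\rangle/a_k\quad(k<l).$$
For $k\not\equiv l$, the vectors $\bt_k$ and $\bd$ have disjoint supports, so $\mu_k=0$. It follows that $\sum_{k\le l}\mu_k\bt_k=\bt_l-Q_l\bd=\bd$.

Let $\mu$ be the linear combination of the functionals $[\eta^0],\ldots,[\eta^l]$ such that $\mu(\phi_k(\eta))=\mu_k$ for all $k\le l$. The coefficient of $[\eta^l]$ in $\mu$ is $1/[\eta^l]\phi_l>0$. The functional $\mu$ kills $\phi_j$ and $\psi_j$ for $j>l$, and $b_j^{1/2}\mu(\psi_j)=d_j$ for $j\le l$. By Proposition \ref{squares},
$$\mu(K)=\sum_{k\le l}a_k\mu_k\phi_k+\sum_{j\le l}b_j^{1/2}d_j\psi_j
=\sum_{k\le l}\big(a_k\mu_k+\langle\bt_k,\bd\rangle\big)\phi_k+\sum_{j\le l}b_j^{1/2}d_jR_{j,l}=\delta_l\Pi_l.\qedhere$$
\end{proof}

\begin{thm}\label{shape}
Let $n$ run through an infinite sequence, and let $l=l(n)\le L$ satisfy $l\to\infty$ and $\om_{l-2}\to0$. Then, uniformly at the admissible points of $\mathcal J$,
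$$\Pi_l(\xi)=\xi^l\,\Om(\xi)\Big(1-\frac{\la_l}{1+\la_l}\cdot\frac{u}{1+u}+o(1)\Big).$$
\end{thm}
\begin{proof}
We have $\om_{k+1}/\om_k=(k+1)/\theta^2\ge2$ for $k\ge7$. Thus, by Lemma \ref{T}(2),
$$\operatorname{tr}Q_l\le\sum_{k\le l-2}\la_k=O(n^{-2}+\om_{l-2})=o(1).$$
Since $Q_l$ is positive semidefinite, its operator norm also tends to $0$. Hence,
\begin{equation}\label{d}
\|\bd-\bt_l\|=o(\|\bt_l\|),\qquad
\frac{\|\bt_l\|^2}{\delta_l}=\frac{\la_l}{1+\la_l}\,(1+o(1)).
\end{equation}

Let $\xi$ be admissible, and let $j\le l$ with $j\equiv l$. The powers $\xi^k$ and the coefficients $h_k$ with $k\le L$ are $O(C^L)$ for some constant $C$. By Lemmas \ref{functions}(2) and \ref{T}(1), the value $R_{j,l}(\xi)$ therefore differs negligibly from
$$\xi^j\tau(\xi)-\sum_{k=j}^lh_{k-j}\xi^k\Om(\xi)=\xi^j\Om(\xi)\Big(h(\xi)-\sum_{k=0}^{l-j}h_k\xi^k\Big).$$
Now apply \eqref{tail} with $s=l-j$, and replace $h_{l-j}$ by $T_{jl}$ using Lemma \ref{T}(1). As $\xi^l\rho^{j-l}\ge1$, the negligible error is absorbed, and we obtain
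$$R_{j,l}(\xi)=\xi^l\Om(\xi)\Big(-\frac u{1+u}\,T_{jl}+\varepsilon_j\Big),\qquad\varepsilon_j=O(\rho^{j-l}).$$
Let $\mathbf e$ be the vector with entries $b_j^{1/2}\varepsilon_j$ for these $j$, and with all other entries $0$. Lemma \ref{weights} gives $\|\mathbf e\|^2=O(n^{-2}\rho^{-2l})$. By Lemma \ref{T}(2), $\|\bt_l\|^2$ is at least a positive constant times $n^{-2}\theta^{-2l}$. Since $\rho>\theta$ and $l\to\infty$, we have $\|\mathbf e\|=o(\|\bt_l\|)$. Together with \eqref{d}, this yields
$$\sum_{j\le l,\ j\equiv l}b_j^{1/2}d_jR_{j,l}(\xi)=\xi^l\Om(\xi)\Big\langle\bd,\,-\frac u{1+u}\bt_l+\mathbf e\Big\rangle
=\xi^l\Om(\xi)\,\|\bt_l\|^2\Big(-\frac u{1+u}+o(1)\Big).$$
Substitute this into \eqref{Pi}, and use \eqref{d} and $\phi_l(\xi)=\xi^l\Om(\xi)(1+o(1))$.
\end{proof}

\section{Negative minors of $M(D_n)$}

We first show that nonnegativity of the minors in Theorem \ref{main} implies an inequality between two consecutive polynomials $\Pi_l$. We then see that Theorem \ref{shape} contradicts this inequality.

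\subsection{A necessary condition}
For $2\le r\le L$ and $r-1\le p<p'\le n$, let $\Delta_r(p,p')$ be the minor of $M$ with rows $0,\ldots,r$ and columns $0,\ldots,r-2,p,p'$.

\begin{lem}\label{necessary}
Suppose that $\Delta_r(p,p')\ge0$ for all $r-1\le p<p'\le n$. If $0<\xi_1<\xi_2$, and $n/\xi_1$ and $n/\xi_2$ are odd integers, then
\begin{equation}\label{ineq}
\Pi_{r-1}(\xi_1)\Pi_r(\xi_2)-\Pi_{r-1}(\xi_2)\Pi_r(\xi_1)\ge0.
\end{equation}
\end{lem}
\begin{proof}
Put $N_p(\xi)=x^{-n}\binom{(x-1)/2}{n-p}$, where $x=n/\xi$. This is a polynomial in $\xi$ of degree at most $n$, whose lowest term is a positive multiple of $\xi^p$. So $N_0,\ldots,N_n$ form a basis for the polynomials of degree at most $n$. By \eqref{P} and the symmetry of $M$,
$$[\eta^l]K=|\cW|\sum_{q\le l}\big([\eta^l]N_q(\eta)\big)\sum_{p=0}^nM_{qp}N_p(\xi).$$
Write $\Pi_l=\sum_pU_{lp}N_p$ for $0\le l\le r$. By the first assertion of Proposition \ref{elim}, the matrix $U$ is obtained from the rows $0,\ldots,r$ of $M$ by left multiplication by a lower triangular matrix with positive diagonal. By the second assertion, $U_{lp}=0$ for $p<l$, and $U_{ll}>0$. Consequently, $\Delta_r(p,p')$ is a positive multiple of
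$$U_{r-1,p}U_{r,p'}-U_{r-1,p'}U_{r,p}.$$
By the Cauchy--Binet formula, the left side of \eqref{ineq} equals
$$\sum_{r-1\le p<p'\le n}\big(U_{r-1,p}U_{r,p'}-U_{r-1,p'}U_{r,p}\big)\big(N_p(\xi_1)N_{p'}(\xi_2)-N_p(\xi_2)N_{p'}(\xi_1)\big).$$
Write $n/\xi_1=2i_1+1$ and $n/\xi_2=2i_2+1$, so that $i_1>i_2\ge0$. The second factor in each term is a positive multiple of
$$\binom{i_1}{n-p}\binom{i_2}{n-p'}-\binom{i_2}{n-p}\binom{i_1}{n-p'}.$$
This is nonnegative, because $\binom{i_2}{k}\big/\binom{i_1}{k}$ is weakly decreasing for $0\le k\le i_1$, and both products vanish if $n-p>i_1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Suppose that there are infinitely many $n$ for which $\Delta_r(p,p')\ge0$ for both $r\in\{r_n,r_n+1\}$ and all $p,p'$. We let $n$ run through these values.

By the definition of $r_n$, we have $\om_{r_n-1}\le1<\om_{r_n}$. After passing to a subsequence, either $\om_{r_n}\to\infty$, or $\om_{r_n}$ is bounded. Put $r=r_n$ in the first case, and $r=r_n+1$ in the second. Since $\om_{l+1}/\om_l=(l+1)/\theta^2$ and $r_n\to\infty$, in both cases
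$$\om_r\to\infty,\qquad\om_{r-1}=O(1),\qquad\om_{r-2}\to0,\qquad\om_{r-3}\to0.$$
By Lemma \ref{T}(2), $\la_r\to\infty$ and $\la_{r-1}$ is bounded. Passing to a further subsequence, we may assume that
$$\frac1{1+\la_{r-1}}\longrightarrow t\in(0,1].$$

Fix real numbers $\zeta_2>\zeta_1>\pi$ with $t\zeta_1\zeta_2>\theta^2$, and let $\mathcal J\subset(\pi,\infty)$ be a compact interval containing both in its interior. Theorem \ref{shape} applies to $l=r-1$ and to $l=r$. At admissible points, it gives
$$\Pi_{r-1}(\xi)=\xi^{r-1}\Om(\xi)\Big(\frac{1+tu}{1+u}+o(1)\Big),\qquad
\Pi_r(\xi)=\xi^r\Om(\xi)\Big(\frac1{1+u}+o(1)\Big).$$
Consecutive admissible points are $O(1/n)$ apart, so we may choose admissible points $\xi_1\to\zeta_1$ and $\xi_2\to\zeta_2$. Divide the left side of \eqref{ineq} by the positive number $(\xi_1\xi_2)^{r-1}\Om(\xi_1)\Om(\xi_2)$. The quotient tends to
$$\frac{\zeta_2(1+t\zeta_1^2/\theta^2)-\zeta_1(1+t\zeta_2^2/\theta^2)}{(1+\zeta_1^2/\theta^2)(1+\zeta_2^2/\theta^2)}
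=\frac{(\zeta_2-\zeta_1)(1-t\zeta_1\zeta_2/\theta^2)}{(1+\zeta_1^2/\theta^2)(1+\zeta_2^2/\theta^2)}<0.$$
This contradicts Lemma \ref{necessary}. Hence, for every sufficiently large $n$, some $\Delta_r(p,p')$ with $r\in\{r_n,r_n+1\}$ is negative. Its order is $r+1=(2+o(1))\log n/\log\log n$. \qed

\begin{rems}
(1) The failure is caused by the sets $Z_k$ in Lemma \ref{sets}, and not by the splitting of orbits alone. To see this, use the parabolic subgroups of $W$ in place of those of $\cW$, and put
$$\widetilde M_{pq}=\sum_{I,J\subseteq S,\ |I|=p,\ |J|=q}\orb(W/W_I,W/W_J).$$
The $W$-set $X_i$ is the disjoint union of $\binom i{n-|I|}$ copies of $W/W_I$, over all $I\subseteq S$. So the transform \eqref{P} of $\widetilde M$ is $\al(xy)/|\cW|$, by step (1) in the proof of Theorem \ref{formula}. All coefficients of $\al$ are positive. Etingof's argument, in the form given in \cite[\S2.3]{WXZ}, therefore shows that $\widetilde M$ is totally positive for every $n$.

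(2) Theorem \ref{main} gives an upper bound for the least order of a negative minor of $M(D_n)$. We have not proved a matching lower bound. The least $n$ for which $M(D_n)$ is not totally positive also remains to be found; Theorem \ref{formula} allows any given rank to be tested without enumerating the group.
\end{rems}

\begin{thebibliography}{WXZ}

\bibitem[Br]{Br} F. Brenti, \emph{$q$-Eulerian polynomials arising from Coxeter groups}, European J. Combin. {\bf 15} (1994), 417--441.

\bibitem[DLZ]{DLZ} J. Du, Y. Li and Z. Zhao, \emph{The $q$-Schur algebras in type $D$, I: Fundamental multiplication formulas}, arXiv preprint, June 2024.

\bibitem[FS]{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem[Hu]{Hu} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem[KS]{KS} M. Kapranov and V. Schechtman, \emph{Contingency tables with variable margins (with an appendix by Pavel Etingof)}, SIGMA {\bf 16} (2020), 062, 22 pp.

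\bibitem[Pe]{Pe} T. K. Petersen, \emph{A two-sided analogue of the Coxeter complex}, Electron. J. Combin. {\bf 25}(4) (2018), Paper 4.64.

\bibitem[ShT]{ShT} G. C. Shephard and J. A. Todd, \emph{Finite unitary reflection groups}, Canad. J. Math. {\bf 6} (1954), 274--304.

\bibitem[St]{St} J. R. Stembridge, \emph{Some permutation representations of Weyl groups associated with the cohomology of toric varieties}, Adv. Math. {\bf 106} (1994), 244--301.

\bibitem[WXZ]{WXZ} Z. Wang, J. Xie and X. Zhang, \emph{On the total positivity of contingency metamatrices}, arXiv:2503.02213.

\end{thebibliography}
\end{document}
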